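# Log Bi-Diameter Rounds Algorithms for 2-Vertex and 2-Edge Connectivity

Claude

*Autonomous unpublished manuscript*

## Abstract

In the Massively Parallel Computation (MPC) model, a graph is spread over machines with sublinear memory, and the cost of an algorithm is its number of rounds. Andoni, Stein and Zhong gave a randomized algorithm for the biconnected components of an $n$-vertex, $m$-edge graph of diameter $D$ and bi-diameter $D'$. With linear total space it takes $O(\log D\log^2\log_{m/n}n+\log D'\log\log_{m/n}n)$ rounds. They also proved a conditional lower bound of $\Omega(\log D')$.

We show that the diameter is not needed. Given any bound $k\ge D'$, the biconnected components can be found **deterministically in $O(\log k+\log\log_{m/n}n)$ rounds, whatever the diameter**. If no bound is given, $O(\log D+\log D'+\log\log_{m/n}n)$ rounds suffice, and all bridges can be found in $O(\log D+\log\log_{m/n}n)$ rounds. The algorithms are fully scalable and use linear total space. Under the one cycle vs. two cycles conjecture, all these bounds are optimal apart from the additive $\log\log_{m/n}n$ term. That term disappears when the total space is polynomially larger than $n$.

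## 1 Introduction

Systems such as MapReduce and Spark process a large input on many machines, each of which holds only a small part of it. The MPC model [KSV10, GSZ11, BKS13] measures such a computation by its number of communication rounds. The model can simulate a PRAM, so many basic graph problems take $O(\log n)$ rounds. The main question is when fewer rounds suffice. It is hardest for *fully scalable* algorithms, which must work with local memory $n^\delta$ for every constant $\delta>0$.

For connectivity, the answer depends on the diameter $D$, the largest distance between two vertices of the same component. With linear total space, Andoni et al. [ASSWZ18] found the components and a spanning forest in $O(\log D\log\log_{m/n}n)$ rounds. Behnezhad et al. [BDELM19] found the components in $O(\log D+\log\log_{m/n}n)$ rounds. Coy and Czumaj [CC22] derandomized both results; see also [FGG22]. On forests, $O(\log D)$ rounds suffice [BLMOU23].

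This paper concerns connectivity after the failure of one edge or vertex. A *bridge* is an edge, and a *cut vertex* is a vertex, whose deletion disconnects its component. Two edges are in the same *block* (biconnected component) if they are equal or lie on a common cycle. The *bi-diameter* of a block is the least $d$ such that every two of its vertices lie on a cycle of length at most $d$; for a bridge it is $0$. The bi-diameter $D'$ of a graph is the maximum over its blocks.

Andoni, Stein and Zhong [ASZ19] introduced this parameter and proved the bounds in the first row of the table, where $\lambda$ stands for the $\log\log$ term. Using the later connectivity algorithms in their last step gives the second row, which is the best we know how to obtain from published results.

| | Blocks | Bridges | Type |
|---|---|---|---|
| [ASZ19] | $O(\lambda^2\log D+\lambda\log D')$ | $O(\lambda\log D)$ | randomized |
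| [ASZ19] with [BDELM19] | $O(\lambda\log D+\log D')$ | $O(\lambda\log D)$ | randomized |
| This paper, no bound given | $O(\log D+\log D'+\lambda)$ | $O(\log D+\lambda)$ | deterministic |
| This paper, given $k\ge D'$ | $O(\log k+\lambda)$ | $O(\log k+\lambda)$ | deterministic |

The lower bound of [ASZ19] involves only $D'$, and $D$ can be linear in $n$ while $D'=3$. A faster spanning tree algorithm would not close this gap, because rooting a tree already takes $\Omega(\log D)$ rounds under the same conjecture. We determine when the dependence on $D$ is necessary, and remove it when it is not.

### 1.1 The Model

We use the $(\gamma,\delta)$-MPC model of [ASSWZ18, ASZ19]. The input is a simple graph $G$ of size $N=n+m$. Each machine stores $\Theta(N^\delta)$ words of $\Theta(\log N)$ bits, and the total space is $\Theta(T)$, where $T=N^{1+\gamma}$. In one round, a machine computes locally and then sends and receives at most as many words as it can store. The *parallel time* is the number of rounds.

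Our algorithms work for every $\gamma\in[0,2]$ and every constant $\delta\in(0,1)$. Put
$$B=2T/n,\qquad \lambda=\lceil\log(2+\log_B n)\rceil .$$
For $\gamma=0$ we have $\lambda=O(1+\log\log_{2+m/n}n)$. If $\gamma$ is a positive constant or $m=n^{1+\Omega(1)}$, then $\lambda=O(1)$. Logarithms are binary, and in running times they are taken to be at least $1$.

### 1.2 Our Results

**Biconnectivity.** The main theorem makes no assumption on the graph. It recovers each block of small bi-diameter, even when other blocks have large bi-diameter.

**Theorem 1 (Biconnectivity in MPC).** *There is a deterministic $(\gamma,\delta)$-MPC algorithm that, given $G$ and an integer $k\ge1$, colors the edges in $O(\log k+\lambda)$ parallel time so that*

1. *edges of the same color lie in the same block, and*
2. *every block of bi-diameter at most $k$ has only one color.*

*In particular, if $k\ge D'$, the color classes are exactly the blocks.*

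**2-Edge connectivity and cut vertices.** For these problems a local condition is enough.

**Theorem 2 (Bridges and cut vertices in MPC).** *There is a deterministic $(\gamma,\delta)$-MPC algorithm that, given $G$ and $k\ge 1$, marks some edges and vertices in $O(\log k+\lambda)$ parallel time. It marks no bridge and no cut vertex. It marks every edge that lies on a cycle of length at most $k$. It marks every vertex $v$ such that any two edges at $v$ lie on a common cycle of length at most $k$.*

**Unknown parameters.** The next theorem is in exactly the setting of [ASZ19].

**Theorem 3 (No bound given).** *Given only $G$, a deterministic $(\gamma,\delta)$-MPC algorithm finds all bridges in $O(\log D+\lambda)$ parallel time, and all blocks and cut vertices in $O(\log D+\log D'+\lambda)$ parallel time.*

**Conditional hardness.** Each logarithmic term above is necessary over the whole range of its parameter.

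**Theorem 4 (Hardness in MPC).** *Assume the one cycle vs. two cycles conjecture. Fix $\gamma\ge0$ and $\delta\in(0,1)$, and let $k=k(n)\le n$ tend to infinity. The following hold for each of the problems of finding the bridges, the cut vertices and the blocks, even for randomized algorithms.*

1. *No $(\gamma,\delta)$-MPC algorithm solves the problem in $o(\log k)$ rounds under the promise $D,D'\le k$. For blocks, this remains true under the further promise $D\le2$.*
2. *No $(\gamma,\delta)$-MPC algorithm that is correct on all graphs stops in $o(\log k)$ rounds on all forests of diameter at most $k$, although these have $D'=0$.*

Thus our bounds are conditionally optimal whenever $\lambda=O(1)$. They are also conditionally optimal in linear space whenever the relevant parameter is at least $\log^{\Omega(1)}n$. We do not settle whether $\lambda$ is needed in the remaining range. Removing it from the bound for blocks in Theorem 3 would give $O(\log D)$-round connectivity in linear space, by the reduction in [ASZ19] that adds a vertex adjacent to all others.

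### 1.3 Our Techniques

**Biconnectivity.** The algorithm of [ASZ19] follows Tarjan and Vishkin [TV85] and works with the fundamental cycles of a spanning tree. We use any family of cycles in which every short cycle of $G$ is a sum modulo 2 of few members. At each vertex we link the two edges used by each member passing through it. A parity argument shows that the two edges used by any short cycle are then joined by a short path of links. Hence blocks of small bi-diameter become components of small diameter in an auxiliary graph. For another use of the cycle space to find small cuts, see [PT11].

**Generating the short cycles.** We run a variant of the contraction process of [BDELM19] and stop it after $O(\log k+\lambda)$ rounds, possibly long before it finds the components. The levels, the budgets and the use of a potential on paths come from that work; see also [LTZ20]. Each virtual edge remembers the real edges it stands for, as in path-reporting hopsets [EN16].

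The new step is to keep what the process normally discards. Every loop and every duplicate edge yields real cycles. The process shrinks each short closed walk to a point, so that walk is a sum of few of these cycles.

**Linear total space.** Storing the real edges multiplies the space by $2^{O(\log k+\lambda)}$. We first contract a shallow forest to shrink the graph by a larger factor. Contraction is used to gain space in [BDELM19, BLMOU23, CCMM24]. We must reduce the number of edges as well as vertices, and for this we use the clustering scheme of spanner constructions [EP04, BDGMN21]. The cycles are then lifted to $G$ implicitly, using the subtree minima of [TV85]. Biconnectivity was computed through a cluster graph in a different setting in [BBF+18].

### 1.4 A Roadmap

Section 2 gives notation and basic tools. Section 3 reduces our problems to finding a generating family of cycles. Section 4 constructs such a family. Section 5 proves Theorems 1–3, and Section 6 proves Theorem 4.

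## 2 Preliminaries

**Cycles and sums.** Cycles are simple, and we identify them with their edge sets. The *sum* of edge sets is their symmetric difference. An edge set is *even* if all its degrees are even. It is a *$uv$-join* if its vertices of odd degree are exactly $u$ and $v$. We use three standard facts:

- An even set is an edge-disjoint union of cycles.
- A $uv$-join contains a path from $u$ to $v$.
- Every cycle of $G$ is a sum of cycles of length at most $2D+1$, namely fundamental cycles of a breadth-first forest.

**Walks.** A *walk* of length $h$ is a sequence $v_0,\dots,v_h$ in which consecutive vertices are adjacent or equal. It is *closed* if $v_0=v_h$.

**Definition 5 (Generating family).** A family $\mathcal C$ of cycles is *$(k,J)$-generating* if, for every closed walk of length at most $k$, the set of edges traversed an odd number of times is a sum of at most $J$ members of $\mathcal C$.

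**Quotients.** Let $F$ be a forest in a graph $X$ that contains all its vertices. A component of $X$ may contain many trees of $F$. The vertex sets of the trees are called *clusters*. The quotient $X/F$ is the simple graph in which two clusters are adjacent if an edge of $X$ joins them.

### 2.1 Basic Algorithms in the MPC Model

Sorting, prefix sums and predecessor search on $O(T)$ words take $O(1)$ rounds deterministically [GSZ11]. Hence so do aggregation by key, removal of duplicates and batches of lookups. Put $\sigma=\lfloor N^{\delta/3}\rfloor$. We may assume $\sigma\ge2^8$, since otherwise the input has constant size.

The following lemma is a variant of the derandomized steps of [CC22, FGG22].

**Lemma 6 (Stars and leaders).** *For a graph with $\nu$ vertices and size $O(T)$, the following take $O(1)$ rounds deterministically.*

1. *If no vertex is isolated, find vertex-disjoint stars with at least $\nu/4$ edges in total.*
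2. *Given $4\le\beta\le\sigma$ and a set $S$ of vertices of degree at least $\beta$, choose at most $3\nu/\sqrt\beta$ leaders so that every vertex of $S$ is a leader or is adjacent to one.*

*Up to $\sigma$ instances of total size $O(T)$ can be solved simultaneously.*

*Proof.* View identifiers as elements of a field of size $2^w\ge\sigma$, with $w=O(\log N)$. A random map $x\mapsto ax+c$ gives the vertices pairwise independent uniform bit strings.

For part 1, each vertex $v$ fixes a neighbor $f(v)$. It selects the edge to $f(v)$ if its own first bit is $0$ and that of $f(v)$ is $1$. The selected edges form disjoint stars. The expected number of vertices that select nothing is $3\nu/4$.

For part 2, sample each vertex with a probability $p\in[\beta^{-1/2},2\beta^{-1/2})$ that is a power of two. Each vertex of $S$ fixes $\lceil\beta\rceil$ neighbors and stores them on one machine. By Chebyshev's inequality, none of them is sampled with probability at most $1/(p\beta)\le\beta^{-1/2}$. The leaders are the sampled vertices together with these unlucky vertices. The two counts have expected sum at most $3\nu/\sqrt\beta$.

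In both parts we need a seed whose cost is at most the expectation, and the cost is a sum of locally computable terms. Fix the seed $\lfloor\log\sigma\rfloor$ bits at a time. For each instance and each value of the next bits, every machine sums its terms over all completions of the seed. These at most $\sigma^2$ numbers are added up along a tree of fan-in $\sigma$, and the best value for each instance is broadcast. There are $O(1)$ such steps, each taking $O(1)$ rounds. ∎

**Lemma 7 (Queries on a forest).** *A forest on $n$ vertices with diameter at most $J$ can be rooted, and its depths, subtree sizes and preorder numbers computed, deterministically in $O(\log J)$ rounds. Afterwards, $O(T)$ queries of the following kinds take $O(1)$ rounds:*

- *the minimum or maximum of given vertex values over a subtree;*
- *the lowest common ancestor (LCA) of two vertices of a tree, together with its children towards them.*

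*Proof.* By [BLMOU23, Theorem 1.2], a forest of diameter $d$ can be rooted deterministically in $O(\log d)$ rounds, with local memory $O(n^\delta)$ and linear total space.

Let $p_i(v)$ be the ancestor $2^i$ steps above $v$, if there is one. Let $s_i(v)$ count the descendants fewer than $2^i$ steps below $v$, including $v$. Then
$$p_{i+1}=p_i\circ p_i,\qquad s_{i+1}(v)=s_i(v)+\sum_{u:\,p_i(u)=v}s_i(u).$$
Keeping only the current values gives the subtree sizes in linear space. The same pointers compute sums along all paths to the root. This gives the depths. It also gives the preorder numbers, if each vertex contributes one plus the total size of its earlier siblings' subtrees, with the roots treated as siblings.

Subtree queries are range queries in preorder. If $x$ precedes $y$, a vertex of minimum depth in the preorder range $(x,y]$ is a child of their LCA. The children towards $x$ and $y$ are then found by predecessor search.

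To answer range queries, build a $\sigma$-ary tree of constant height over the array and store the minimum below each node. A range splits into $O(1)$ runs of consecutive siblings. Sort the runs and the stored values by parent. If a parent's group spans several machines, broadcast its $\sigma$ values to them. Each machine belongs to at most two such groups, so it can answer its runs locally. ∎

## 3 2-Edge Connectivity and Biconnectivity

This section describes the reduction without reference to machines. Fix a forest $F$ in $G$ and a $(k,J)$-generating family $\mathcal C$ of $G/F$, with $J\ge k$.

### 3.1 Basic Cycles

For each edge of $G/F$, choose one edge of $G$ between the two clusters as its *representative*. Edges of $F$ and representatives are *core* edges. All other edges are *spare*. The *basic cycles* of $G$ are the following.

- For a spare edge $e$ inside a cluster, the unique cycle in $F\cup\{e\}$.
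- For a spare edge $e$ between two clusters with representative $e^*$, the unique cycle in $F\cup\{e,e^*\}$.
- For $C\in\mathcal C$, its *lift*: the representatives of the edges of $C$, joined by tree paths inside the clusters of $C$.

A spare edge lies on exactly one basic cycle, and all other edges of that cycle are core edges.

**Lemma 8 (Basic cycles generate).** *Every cycle $Z$ of $G$ of length at most $k$ is a sum of at most $2J$ basic cycles.*

*Proof.* Add to $Z$ the basic cycles of its spare edges, of which there are at most $k$. The result $Z'$ is an even set of core edges.

Replacing each vertex of $Z$ by its cluster gives a closed walk in $G/F$ of length at most $k$. This walk traverses an edge an odd number of times exactly when the representative of that edge is in $Z'$. These edges form a sum of at most $J$ members of $\mathcal C$. Adding the lifts of these members to $Z'$ leaves an even subset of $F$, which is empty. ∎

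### 3.2 The Link Graph

A *half-edge* is a pair $(v,e)$ with $v$ an endpoint of $e$. The *link graph* $\Lambda$ has the half-edges as its nodes. It joins $(v,e)$ and $(v,f)$ whenever a basic cycle passes through $v$ along $e$ and $f$.

A half-edge $x$ of a spare edge has exactly one neighbor in $\Lambda$. This neighbor belongs to a core edge, and we call it $\eta(x)$. For a half-edge $x$ of a core edge, put $\eta(x)=x$. We define two smaller graphs:

- $\Gamma$ is the subgraph of $\Lambda$ induced by the half-edges of core edges.
- $\Gamma^+$ is $\Gamma$ together with an edge between $\eta(u,e)$ and $\eta(v,e)$ for every edge $e=uv$ of $G$.

**Lemma 9 (Links).**

1. *If $\eta(u,e)$ and $\eta(v,f)$ are connected in $\Gamma^+$, then $e$ and $f$ are in the same block. If they are connected in $\Gamma$, then also $u=v$.*
2. *Suppose a cycle passes through $v$ along $e$ and $f$, and is a sum of $j$ basic cycles. Then $(v,e)$ is not isolated in $\Lambda$, and $\eta(v,e)$ and $\eta(v,f)$ are at distance at most $j$ in $\Gamma$.*

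*Proof.* A link joins half-edges at the same vertex whose edges lie on a common cycle. So links, and hence $\eta$, preserve both the vertex and the block. The additional edges of $\Gamma^+$ therefore preserve the block. This proves part 1.

For part 2, form a multigraph on the half-edges at $v$ by taking one link for each summand that passes through $v$. The degree of $(v,g)$ is the number of summands containing $g$. This is odd exactly when $g\in\{e,f\}$. Hence the multigraph contains a path from $(v,e)$ to $(v,f)$, with at most $j$ links. Finally, $\eta$ maps every link to an edge or a single node of $\Gamma$. ∎

**Lemma 10 (Blocks).** *For a block $K$, let $S_K=\{\eta(v,e): e\in K,\ v\in e\}$.*

1. *If $K$ has bi-diameter at most $k-1$, then $S_K$ is a component of $\Gamma^+$ of diameter at most $(k+1)(2J+1)$.*
2. *If $k\ge2D+1$, then $S_K$ is a component of $\Gamma^+$ for every block $K$.*

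*Proof.* By Lemma 9(1), no edge of $\Gamma^+$ leaves $S_K$.

For part 1, let $e=vu$ and $f=vw$ be distinct edges of $K$. Some cycle of length at most $k-1$ contains $u$ and $w$, and one of its two arcs between them avoids $v$. This arc forms, with $e$ and $f$, a cycle of length at most $k$. By Lemmas 8 and 9(2), the nodes $\eta(v,e)$ and $\eta(v,f)$ are within distance $2J$.

Any two vertices of $K$ are joined by a path in $K$ of length at most $k$. Following this path in $\Gamma^+$ costs one step for each edge and at most $2J$ steps at each vertex. This gives the stated diameter.

For part 2, two edges of $K$ with a common endpoint lie on a cycle. That cycle is a sum of cycles of length at most $2D+1\le k$, and so a sum of basic cycles. The same argument shows that $S_K$ is connected. ∎

## 4 Parallel Generation of Short Cycles in Linear Total Space

Call a graph *admissible* if it has at most $4nB^{1/4}$ vertices and $O(T)$ edges. The parameters $n,N,T,B,\lambda$ always refer to the original input $G$. We will apply the following theorem to $G$, $\Gamma$ and $\Gamma^+$.

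**Theorem 11 (The procedure Reduce).** *Let $X$ be an admissible graph with $\nu$ vertices, and let $1\le k\le N^{O(1)}$. In $O(\log k+\lambda)$ rounds, a deterministic procedure* Reduce$(X,k)$ *computes an integer $J$ with $k\le J\le2^{O(\log k+\lambda)}$, and the following.*

1. *A forest $F$ in $X$ of diameter at most $J$ such that $X/F$ has at most $\nu B^{1/4}$ edges.*
2. *A $(k,J)$-generating family of $X/F$ of total length at most $\nu B^{1/4}$.*
3. *A label for every vertex of $X$. Vertices with equal labels are within distance $J$, and every component of diameter at most $k$ has only one label.*

The procedure runs Shrink (Section 4.2) and then Collapse (Section 4.3).

### 4.1 Budgets

Let $g(x)=x\cdot\min(x,\sigma)^{1/8}$. Let $L$ be the least number of applications of $g$ that takes $B^{1/8}$ above $4nB^{1/4}$. While $x\le\sigma$, an application multiplies $\log x$ by $9/8$. Afterwards it multiplies $x$ by $N^{\Omega(1)}$. Hence $1\le L=O(\lambda)$. Set
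$$R=8\big(\lceil\log(k+1)\rceil+L\big),\qquad b_0=4^RB^{1/8},\qquad b_{\ell+1}=g(b_\ell),\qquad \beta_\ell=\min(b_\ell,\sigma).$$
Then $16\le R=O(\log k+\lambda)$. Also $\beta_\ell\ge2^8$, $b_{\ell+1}\ge2b_\ell$ and $b_L>\nu$. Since $b_{\ell+1}^2=b_\ell^2\beta_\ell^{1/4}$, every nonnegative sequence $(a_\ell)$ satisfies
$$a_{\ell+1}\le a_\ell\,\beta_\ell^{-1/4}\ \text{ for all }\ell\quad\Longrightarrow\quad a_\ell b_\ell^2\le a_0b_0^2\ \text{ for all }\ell. \tag{1}$$

If $2\cdot4^R\le\sigma$, put $Q=4^{4R}$. Otherwise $R=\Omega(\log N)$, and we put $Q=\nu+1$. In both cases $\log Q=O(R)$.

### 4.2 Shrinking the Graph

Initially $F$ has no edges. To merge a star of clusters, we add to $F$ one edge of $X$ for each edge of the star.

> **Shrink**
>
> **Input:** the graph $X$. **Output:** a forest $F$.
>
> 1. Repeat $\lceil\log_{4/3}Q\rceil$ times: apply Lemma 6(1) to the non-isolated vertices of $X/F$, and merge the stars.
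> 2. Declare all non-isolated clusters *active*.
> 3. For $\ell=0,\dots,L-1$:
>    - Call an active cluster *heavy* if it has at least $b_\ell$ active neighbors.
>    - Apply Lemma 6(2) to the graph of active clusters, with $\beta=\beta_\ell$ and $S$ the heavy clusters.
>    - Merge each heavy non-leader into an adjacent leader. The leaders stay active. The remaining non-leaders *retire*.
> 4. At stage $\ell=L$, retire all remaining active clusters.

**Lemma 12 (Shrinking).** *Let $r=\lceil\log_{4/3}Q\rceil+L$.* Shrink *takes $O(r)=O(R)$ rounds. Every path in $F$ has at most $3^r$ vertices. The graph $X/F$ has at most $\nu/Q$ non-isolated vertices and at most $2b_0\nu/Q$ edges.*

*Proof.* There are $r$ merging steps, each taking $O(1)$ rounds. A path in a merged tree visits at most three of the trees that were merged. This gives the bound $3^r$.

Each repetition of step 1 removes at least a quarter of the non-isolated clusters, so at most $\nu/Q$ remain. Let $a_\ell$ be the number of active clusters at the start of stage $\ell$. Then $a_0\le\nu/Q$ and $a_{\ell+1}\le3a_\ell/\sqrt{\beta_\ell}\le a_\ell\beta_\ell^{-1/4}$.

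A retired cluster never changes. Charge each edge $UW$ of the final quotient to an endpoint $U$ that retires no later than $W$, say at stage $\ell$. At the start of that stage, $W$ is a union of active clusters, one of which is adjacent to $U$. Since $U$ is not heavy, it is charged fewer than $b_\ell$ times. This also holds at stage $L$, because $b_L>\nu$. By (1), the number of edges is at most
$$\sum_\ell a_\ell b_\ell\le a_0b_0^2\sum_\ell\frac1{b_\ell}\le2a_0b_0. \qquad ∎$$

If $Q=\nu+1$, then $X/F$ has no edges and the clusters are the components. In this case we output the empty family and label each vertex by its cluster. In Section 4.3 we therefore assume $2\cdot4^R\le\sigma$ and $Q=4^{4R}$.

### 4.3 Collapsing Short Walks

We build simple graphs $H_0,\dots,H_R$ whose vertices are clusters. Every vertex $v$ of $H_t$ has a *level* $\ell_t(v)$. Every edge $uv$ of $H_t$ carries a $uv$-join $c_t(u,v)$ of $X/F$. We write $c_t(v,v)=\emptyset$.

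The graph $H_0$ is $X/F$ without its isolated vertices. All its levels are $0$, and $c_0(u,v)=\{uv\}$.

> **Collapse**
>
> **Input:** $H_0$. **Output:** $H_R$ and a list of *recorded* even sets.
>
> For $t=0,\dots,R-1$:
>
> 1. Call $v$ *dominated* if it has a neighbor of higher level. Otherwise call it *heavy* if it has at least $b_{\ell_t(v)}$ neighbors of its own level, and *light* if it does not.
> 2. For each $\ell$, apply Lemma 6(2) to the subgraph induced by level $\ell$, with $\beta=\beta_\ell$ and $S$ its heavy vertices.
> 3. Define a map $\pi$. A dominated vertex maps to a neighbor of higher level. A heavy non-leader maps to an adjacent leader of its own level. Every other vertex maps to itself.
> 4. The vertices of $H_{t+1}$ are the images under $\pi$. The level of a vertex rises by one if it is the image of a heavy vertex, and is otherwise unchanged.
> 5. Form a *candidate* $(u,w,c_t(u,w))$ for each edge $uw$. For each light $v$ and each pair $u\ne w$ of its neighbors of level $\ell_t(v)$, also form the *shortcut* candidate $(u,w,c_t(u,v)+c_t(v,w))$.
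> 6. Move each candidate $(u,w,c)$ to the pair $\pi(u),\pi(w)$, with edge set $c+c_t(u,\pi(u))+c_t(w,\pi(w))$.
> 7. If $\pi(u)=\pi(w)$, record this edge set. For each pair of distinct vertices that receives candidates, keep one as an edge of $H_{t+1}$, with its edge set as $c_{t+1}$. For every other candidate on the pair, record the sum of its edge set and the kept one.

The map $\pi$ is applied once per iteration, and chains of pointers are not followed. A moved edge set is a $\pi(u)\pi(w)$-join, or is even if the two images coincide. So the invariant on $c_t$ holds, and every recorded set is even. Every candidate $(u,w,c)$ satisfies
$$c+c_t(u,\pi(u))+c_t(w,\pi(w))=c_{t+1}(\pi(u),\pi(w))+\rho, \tag{2}$$
where $\rho$ is empty or recorded. The same equation holds for the *trivial* triple $(u,u,\emptyset)$.

No vertex of level $L$ is heavy, so levels never exceed $L$. Moreover,
$$\ell_{t+1}(\pi(v))\ge\ell_t(v),\quad\text{with strict inequality if $v$ is not light.} \tag{3}$$

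**Lemma 13 (Space and time).** *The recorded sets have total size at most $\nu B^{1/4}$.* Collapse *takes $O(R)$ rounds and $O(T)$ space.*

*Proof.* Let $a_\ell$ be the number of vertices that ever have level $\ell$. In one iteration, at most $3a_\ell/\sqrt{\beta_\ell}$ vertices rise to level $\ell+1$, since all of them are leaders. As $\beta_\ell\ge4^R\ge(3R)^4$,
$$a_{\ell+1}\le3Ra_\ell/\sqrt{\beta_\ell}\le a_\ell\beta_\ell^{-1/4}.$$
By (1), one iteration creates at most $\sum_\ell a_\ell b_\ell^2\le Rb_0^2\nu/Q$ shortcuts. The number of edges grows only through shortcuts. Thus every iteration has at most
$$2b_0\nu/Q+R^2b_0^2\nu/Q\le2R^2b_0^2\nu/Q$$
candidates.

By induction $|c_t(u,v)|\le4^t$, so a recorded set has at most $2\cdot4^R$ edges. Each candidate produces at most one recorded set. Using $4R^3\le4^R$, their total size is at most
$$R\cdot\frac{2R^2b_0^2\nu}{Q}\cdot2\cdot4^R=\frac{4R^3\cdot4^{3R}}{4^{4R}}\,\nu B^{1/4}\le\nu B^{1/4}.$$
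Up to a constant factor, the same calculation bounds the working space. Admissibility gives $\nu B^{1/4}\le4nB^{1/2}=O(T)$.

Every edge set fits on one machine, because $2\cdot4^R\le\sigma$. The shortcuts can be numbered by prefix sums and their data fetched by lookups. All other steps use sorting and at most $L+1\le\sigma$ instances of Lemma 6. So an iteration takes $O(1)$ rounds. ∎

For a walk $W=(v_0,\dots,v_h)$ in $H_t$, let $c_t(W)=\sum_{i=1}^hc_t(v_{i-1},v_i)$. Give position $i$ the *weight* $2^{-\ell_t(v_i)}$, and let $\Phi_t(W)$ be the total weight.

**Lemma 14 (One iteration).** *For every such walk $W$ there is a walk $W'$ in $H_{t+1}$ from $\pi(v_0)$ to $\pi(v_h)$, of length at most $h$, with the following properties.*

1. *If $W$ is closed, then $c_t(W)+c_{t+1}(W')$ is a sum of at most $h$ recorded sets.*
2. *If $h\ge2$, then $\Phi_{t+1}(W')\le\frac{11}{12}\Phi_t(W)$.*

*Proof.* Call position $i$ *removable* if $0<i<h$, the vertex $v_i$ is light, and $v_{i-1},v_i,v_{i+1}$ have the same level. Delete either all removable positions of odd index or all those of even index, whichever set weighs more. Apply $\pi$ to the remaining sequence to obtain $W'$.

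When position $i$ is deleted, consider the triple
$$\big(v_{i-1},\ v_{i+1},\ c_t(v_{i-1},v_i)+c_t(v_i,v_{i+1})\big).$$
If the three vertices are distinct, this is a shortcut. If $v_{i-1}=v_{i+1}$, it is trivial. Otherwise it is the candidate of an edge of $H_t$. Thus every step of the shortened sequence is a candidate or is trivial, and their edge sets sum to $c_t(W)$. In particular, $W'$ is a walk in $H_{t+1}$.

Now sum (2) over these steps. If $W$ is closed, the terms $c_t(v,\pi(v))$ cancel in pairs. This proves part 1.

For part 2, define three total weights:

- $A$, of the positions whose vertices are not light;
- $S$, of the removable positions;
- $U$, of the remaining interior positions.

A position counted in $U$ has a light vertex, which has no neighbor of higher level. Since the position is not removable, it is next to a position of lower level. That position has a dominated vertex and at least twice the weight. Each position is next to at most two others, so $U\le A$.

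An end position with a light vertex weighs no more than the position next to it. That position is interior, since $h\ge2$, and so it weighs at most $A+S+U$. Therefore
$$\Phi_t(W)\le3(A+S+U)\le6(A+S).$$
The deletions save at least $S/2$. By (3), applying $\pi$ increases no weight and saves at least a further $A/2$. The total saving is at least $\Phi_t(W)/12$. ∎

### 4.4 Implementation of Reduce

*Proof of Theorem 11.* Put $J=kR\,4^R3^r$. Part 1 follows from Lemma 12. If $Q=\nu+1$, parts 2 and 3 hold for the output described after that lemma. Otherwise run Collapse.

Take a walk of length at most $k$ in $H_0$ and apply Lemma 14 in each of the $R$ iterations. We claim that the final walk has length at most one. If not, all the intermediate walks have length at least two. Since $(11/12)^8<1/2$, the final walk then satisfies
$$3\cdot2^{-L}\le\Phi_R\le(k+1)2^{-R/8}\le2^{-L},$$
a contradiction.

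*The family.* Split every recorded set locally into edge-disjoint cycles, and let $\mathcal C$ consist of all these cycles. Lemma 13 bounds their total length. A closed walk $W$ of length at most $k$ ends as a closed walk of length at most one, whose edge set is empty. By Lemma 14(1), $c_0(W)$ is a sum of at most $kR$ recorded sets. Each of these splits into at most $4^R$ cycles, so $\mathcal C$ is $(k,J)$-generating.

*The labels.* Let $\Pi$ be the composition of the $R$ maps $\pi$, maintained during the run. An isolated cluster is its own label. Any other cluster $U$ is labeled by the smallest vertex in the closed neighborhood of $\Pi(U)$ in $H_R$. Vertices take the labels of their clusters.

An edge of $H_t$ joins clusters at distance at most $4^t$ in $X/F$. So a cluster is within distance $\sum_{t=0}^R4^t\le2\cdot4^R$ of its label. Hence two vertices with the same label are within distance $(4^{R+1}+1)3^r\le J$ in $X$.

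Finally, consider a component of $X$ of diameter at most $k$ with more than one cluster. By the claim, the images of any two of its clusters are equal or adjacent in $H_R$. Every vertex of $H_R$ is an image under $\Pi$, and neither $\Pi$ nor the edges of $H_R$ leave a component of $X/F$. These images therefore form an entire component of $H_R$, and it is a clique. They have the same closed neighborhood, so they give the same label. ∎

## 5 2-Edge Connectivity and Biconnectivity in MPC

### 5.1 The Link Graph in Linear Total Space

The basic cycles may be too long to write down. We compute their links without listing their edges.

**Lemma 15 (Constructing the links).** *From the output of* Reduce$(G,k)$*, the graphs $\Lambda,\Gamma,\Gamma^+$ and the map $\eta$ can be computed in $O(\log J)$ rounds and $O(T)$ space. Both $\Gamma$ and $\Gamma^+$ are admissible.*

*Proof.* Apply Lemma 7 to $F$. A basic cycle meets each cluster that it visits in a single tree path. It enters by an edge $e$ at a vertex $x$ and leaves by an edge $f$ at a vertex $y$. Call $(e,x,y,f)$ a *passage*. We allow $x=y$, and for a spare edge inside a cluster we have $e=f$.

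There are at most two passages for each spare edge, and one for each vertex of each member of $\mathcal C$. All of these at most $2m+nB^{1/4}=O(T)$ passages can be listed in $O(1)$ rounds.

A passage contributes at most three links at $x$, $y$ and their LCA. One LCA query determines them.

Every other link is at a vertex $w$, between the parent edge of $w$ and the edge to a child $u$. A passage uses both of these edges exactly when one of its ends is in the subtree of $u$ and the other is outside the subtree of $w$. At each vertex $x$, store the least and the greatest preorder number of the other end of a passage with an end at $x$. Take the minimum and maximum of these values over the subtree of $u$, and compare them with the preorder interval of $w$. This decides whether the link is present.

So $\Lambda$ has $O(T)$ edges, and $\eta$, $\Gamma$ and $\Gamma^+$ follow by lookups. There are at most $n+nB^{1/4}$ core edges. Hence $\Gamma$ and $\Gamma^+$ have at most $4nB^{1/4}$ nodes. ∎

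### 5.2 MPC Implementation of 2-Edge Connectivity and Biconnectivity

> **Blocks$(G,k)$**
>
> **Input:** a graph $G$ and an integer $k$. **Output:** marks on edges and vertices, and an edge coloring.
>
> 1. Obtain $F$, $\mathcal C$ and $J$ from Reduce$(G,k)$. Construct $\Lambda$, $\Gamma$ and $\Gamma^+$.
> 2. Mark every edge that has a non-isolated half-edge in $\Lambda$.
> 3. Label $\Gamma$ by Reduce$(\Gamma,2J)$. Mark a vertex $v$ if all the nodes $\eta(v,e)$ have the same label.
> 4. Label $\Gamma^+$ by Reduce$(\Gamma^+,(k+1)(2J+1))$. Color each edge $e$ by the label of $\eta(u,e)$, where $u$ is its smaller endpoint.

Since $\log J=O(\log k+\lambda)$, Theorem 11 and Lemma 15 show that Blocks takes $O(\log k+\lambda)$ rounds and $O(T)$ space. In Theorems 1 and 2 we may assume $k\le n$.

*Proof of Theorem 1.* Run Blocks$(G,k+1)$. Nodes with equal labels are connected in $\Gamma^+$. By Lemma 9(1), edges of the same color therefore lie in the same block. By Lemma 10(1), a block of bi-diameter at most $k$ corresponds to a component of $\Gamma^+$ whose diameter is at most the parameter used in step 4. By Theorem 11(3), this component has only one label. ∎

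*Proof of Theorem 2.* Run Blocks$(G,k)$. A marked edge lies on a basic cycle, so it is not a bridge. By Lemmas 8 and 9(2), every edge on a cycle of length at most $k$ is marked.

If $v$ is marked, Lemma 9(1) puts all its edges in one block, so $v$ is not a cut vertex. Now suppose any two edges at $v$ lie on a cycle of length at most $k$. By Lemmas 8 and 9, the nodes $\eta(v,e)$, if there are any, form a component of $\Gamma$ of diameter at most $2J$. They have the same label, so $v$ is marked. ∎

*Proof of Theorem 3.* Run Reduce$(G,k)$ for $k=2^\lambda,2^{2\lambda},2^{4\lambda},\dots$ until every edge has the same label at both ends. This happens at the latest when $k\ge D$. The time bounds grow geometrically, so their sum is $O(\log D+\lambda)$. The last run certifies that $D\le J$. Put $k_0=2J+1$. Then $k_0\ge2^\lambda$ and $\log k_0=O(\log D+\lambda)$.

An edge that is not a bridge lies on a cycle, and hence on a cycle of length at most $2D+1\le k_0$. So the edges left unmarked by Blocks$(G,k_0)$ are exactly the bridges.

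For the blocks, run Blocks$(G,k)$ for $k=k_0,k_0^2,k_0^4,\dots$ until every edge of $\Gamma^+$ has the same label at both ends. The labels then identify the components of $\Gamma^+$, which correspond to the blocks by Lemma 10(2). By Lemma 10(1), we stop at the latest when $k\ge D'+1$. The total time is $O(\log D+\log D'+\lambda)$. The cut vertices are the vertices incident to edges of two different colors. ∎

## 6 Hardness of Biconnectivity in MPC

We use the same conjecture as [ASZ19], for algorithms that succeed with probability at least $2/3$.

**Conjecture (One cycle vs. two cycles).** *For all constants $\gamma\ge0$ and $\delta\in(0,1)$, a $(\gamma,\delta)$-MPC algorithm needs $\Omega(\log\nu)$ rounds to tell a cycle on $\nu$ vertices from two disjoint cycles on $\nu/2$ vertices each.*

As in the lower bounds for connectivity [BDELM19, CC22], we use a fast algorithm for short paths repeatedly to traverse a long cycle.

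*Proof of Theorem 4.* Suppose an algorithm contradicts one of the claims, with time $t=o(\log k)$. Take an instance of the conjecture with $\nu$ vertices. Choose a constant $\epsilon>0$ with $(1+\epsilon)\delta<1$, and put
$$n=\lceil\nu^{1+\epsilon}\rceil,\qquad j=\lfloor\min(k(n),\nu^\epsilon)/3\rfloor .$$
Then $\log j=\Theta(\log k)$. For large $\nu$ we have $j\ge2$, $2j+1\le k$ and $2\nu(j+1)<n$.

Let $A$ be the set of the $2\nu$ directed edges of the instance. Let $f$ be the permutation of $A$ that advances a directed edge one step along its cycle. We maintain a power $p=f^q$, starting with $q=1$. For each $a\in A$ we also maintain the smallest tail $\mu(a)$ among $a,f(a),\dots,f^{q-1}(a)$. Once $q\ge\nu$, the function $\mu$ is constant exactly when there is one cycle.

If we know $p^i(a)$ for all $a$ and all $i\le j$, we can multiply $q$ by $j$ in $O(1)$ rounds. To find these values, form the graph $P$ on $A\times\{0,\dots,j\}$ that joins $(a,i)$ to $(p(a),i+1)$. It is a disjoint union of paths of length $j$.

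For every $a,a'\in A$ and $2\le i\le j$, take a copy of $P$, add an edge between $(a,0)$ and $(a',i)$, and pad with isolated vertices to $n$ vertices. There are two cases.

- If $p^i(a)\ne a'$, the graph is a forest. The new edge is a bridge and forms a block by itself, and $(p(a),1)$ is a cut vertex.
- If $p^i(a)=a'$, the graph has exactly one cycle, of length $i+1$. The new edge lies on it, and $(p(a),1)$ is not a cut vertex.

In both cases $D\le2j+1\le k$ and $D'\le j+1\le k$. So an algorithm contradicting the first sentence of part 1 distinguishes the cases in $t$ rounds. An algorithm contradicting part 2 does so too: run it for $t$ rounds, and report the first case exactly when it has stopped with the answer for that case.

For blocks under the promise $D\le2$, use the construction of [ASZ19] instead. Pad $P$ to $n-1$ vertices and add a vertex $z$ adjacent to all of them. Then $D\le2$ and $D'\le j+2\le k$. The edges from $z$ to $(a,0)$ and to $(a',i)$ are in the same block exactly when $p^i(a)=a'$.

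Run all tests in parallel. If the algorithm is randomized, run $O(\log\nu)$ independent copies of each test and take the majority. The total space is polynomial in $\nu$, and the local memory is $O(\nu^{(1+\epsilon)\delta})$. The instance is solved in
$$(t+O(1))\,\lceil\log_j\nu\rceil=o(\log\nu)$$
rounds, contrary to the conjecture. ∎

## References

- **[ASSWZ18]** A. Andoni, Z. Song, C. Stein, Z. Wang, P. Zhong. Parallel graph connectivity in log diameter rounds. FOCS 2018.
- **[ASZ19]** A. Andoni, C. Stein, P. Zhong. Log diameter rounds algorithms for 2-vertex and 2-edge connectivity. ICALP 2019. arXiv:1905.00850.
- **[BBF+18]** N. Ben-David, G. Blelloch, J. Fineman, P. Gibbons, Y. Gu, C. McGuffey, J. Shun. Implicit decomposition for write-efficient connectivity algorithms. IPDPS 2018.
- **[BDELM19]** S. Behnezhad, L. Dhulipala, H. Esfandiari, J. Łącki, V. Mirrokni. Near-optimal massively parallel graph connectivity. FOCS 2019.
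- **[BDGMN21]** A. S. Biswas, M. Dory, M. Ghaffari, S. Mitrović, Y. Nazari. Massively parallel algorithms for distance approximation and spanners. SPAA 2021.
- **[BKS13]** P. Beame, P. Koutris, D. Suciu. Communication steps for parallel query processing. PODS 2013.
- **[BLMOU23]** A. Balliu, R. Latypov, Y. Maus, D. Olivetti, J. Uitto. Optimal deterministic massively parallel connectivity on forests. SODA 2023. arXiv:2211.03530.
- **[CC22]** S. Coy, A. Czumaj. Deterministic massively parallel connectivity. STOC 2022.
- **[CCMM24]** S. Coy, A. Czumaj, G. Mishra, A. Mukherjee. Log diameter rounds MST verification and sensitivity in MPC. SPAA 2024.
- **[EN16]** M. Elkin, O. Neiman. Hopsets with constant hopbound, and applications to approximate shortest paths. FOCS 2016.
- **[EP04]** M. Elkin, D. Peleg. $(1+\epsilon,\beta)$-spanner constructions for general graphs. SIAM J. Comput., 2004.
- **[FGG22]** M. Fischer, J. Giliberti, C. Grunau. Improved deterministic connectivity in massively parallel computation. DISC 2022.
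- **[GSZ11]** M. Goodrich, N. Sitchinava, Q. Zhang. Sorting, searching, and simulation in the MapReduce framework. ISAAC 2011.
- **[KSV10]** H. Karloff, S. Suri, S. Vassilvitskii. A model of computation for MapReduce. SODA 2010.
- **[LTZ20]** S. C. Liu, R. E. Tarjan, P. Zhong. Connected components on a PRAM in log diameter time. SPAA 2020.
- **[PT11]** D. Pritchard, R. Thurimella. Fast computation of small cuts via cycle space sampling. ACM Trans. Algorithms, 2011.
- **[TV85]** R. E. Tarjan, U. Vishkin. An efficient parallel biconnectivity algorithm. SIAM J. Comput., 1985.
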